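# The sharp metal–insulator threshold for adiabatic quasi-periodic Schrödinger operators with two interacting bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fedotov and Klopp showed that the spectrum of $-d^2/dx^2+V(x-z)+\alpha\cos\varepsilon x$ near a non-resonant quantized energy is singular when an effective coupling is exponentially large. They found mostly absolutely continuous spectrum when the coupling is exponentially small and $\varepsilon$ is Diophantine. We show that the transition occurs at coupling $1+o(1)$. Below this threshold the spectrum is purely absolutely continuous, for every irrational frequency and every phase. Above it, Anderson localization holds for every Diophantine frequency and almost every phase. The threshold extends to resonant energies, apart from one explicit borderline regime.

## 1. Results

### 1.1 Setting

Let
$$H_{z,\varepsilon}=-\frac{d^2}{dx^2}+V(x-z)+\alpha\cos(\varepsilon x)\quad\text{on }L^2(\mathbb R).$$
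Here $V$ is real, non-constant, $1$-periodic and locally square integrable, $\alpha>0$, and $\omega=\varepsilon/2\pi$ is irrational. Write $\Sigma$ for the spectrum and $\Theta(E)$ for the Lyapunov exponent. With $\|x\|=\operatorname{dist}(x,\mathbb Z)$, put
$$\beta(\omega)=\limsup_{k\to\infty}k^{-1}\log(1/\|k\omega\|).$$
Every Diophantine $\omega$ has $\beta(\omega)=0$.

As in [FK1], all gaps $(E_{2j},E_{2j+1})$ of $-d^2/dx^2+V$ are assumed open. We work near an energy $E_*$ at which, for some $n$,
$$E_{2n-1}<E-\alpha<E_{2n}<E_{2n+1}<E+\alpha<E_{2n+2}.$$
Let $\kappa(\zeta)$ be the main branch of the Bloch quasi-momentum at $E-\alpha\cos\zeta$, on the half-strip $0\le\operatorname{Re}\zeta\le\pi$, $\operatorname{Im}\zeta\ge0$. Let $\zeta_j$ solve $E-\alpha\cos\zeta_j=E_j$ there, with the convention $\operatorname{Im}\zeta_0=\infty$. The phases and actions are
$$\Phi_0=2\int_0^{\zeta_{2n}}(\pi n-\kappa)\,d\zeta,\quad \Phi_\pi=2\int_{\zeta_{2n+1}}^{\pi}(\kappa-\pi n)\,d\zeta,\quad S_h=2\int_{\zeta_{2n}}^{\zeta_{2n+1}}\operatorname{Im}\kappa\,d\zeta,$$
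$$S_0=2\int_0^{\zeta_{2n-1}}(\kappa-\pi(n-1))\,|d\zeta|,\quad S_\pi=2\int_\pi^{\zeta_{2n+2}}(\pi(n+1)-\kappa)\,|d\zeta|.$$
For $\nu\in\{0,\pi\}$ put
$$t_h=e^{-S_h/\varepsilon},\qquad t_\nu=e^{-S_\nu/\varepsilon},\qquad c_\nu=\cos(\check\Phi_\nu/\varepsilon).$$
Here $\check\Phi_\nu=\Phi_\nu+o(\varepsilon)$ are the corrected phases of [FK1], recalled in (3.3). Our $S_\nu,t_\nu$ are called $S_{v,\nu},t_{v,\nu}$ there.

### 1.2 Previous results

Fedotov and Klopp [FK1] assume
$$2\pi\min(\operatorname{Im}\zeta_{2n-2},\operatorname{Im}\zeta_{2n+3})>\max(S_h,S_0,S_\pi).\tag{T}$$
They show that $\Sigma$ lies within $e^{-\delta_0/\varepsilon}$ of the zeros of $c_0c_\pi$, where $2\delta_0$ is the infimum of the three actions. A zero $E_\pi$ of $c_\pi$ is *non-resonant* if it is farther than $2e^{-\delta_0/\varepsilon}$ from the zeros of $c_0$. The spectrum near it then lies in an explicit interval $\check I_\pi$. Put
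$$\lambda=2|c_0|t_\pi/t_h,\quad\text{evaluated at }E_\pi.$$
Theorems 1.4, 1.5 and Corollary 1.1 of [FK1] state:

- $\Theta=\frac{\varepsilon}{2\pi}\log^+\lambda+o(1)$ on $\check I_\pi$. The proof gives the error $O(\varepsilon)$.
- If $\lambda\ge e^{c/\varepsilon}$, the spectrum in $\check I_\pi$ is singular.
- If $\lambda\le e^{-c/\varepsilon}$ and $\varepsilon$ belongs to a Diophantine set, most of $\check I_\pi$ lies in the absolutely continuous spectrum. Singular spectrum is not excluded.

The sequel [FK2] treats resonant pairs, also at exponential precision, when $t_0t_\pi/t_h$ is exponentially large or small. To my knowledge these are the best results on this transition.

Related general results are the following. For analytic potentials on the line, a positive exponent gives localization after removing an unspecified null set of frequencies [BKV]. For discrete operators there are Avila's theory of the subcritical regime [A2, A3] and localization at acceleration one [HS, GJ].

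### 1.3 New results

We replace (T) by the weaker condition
$$2\pi\operatorname{Im}\zeta_{2n-2}>\min(S_h,S_\pi),\qquad 2\pi\operatorname{Im}\zeta_{2n+3}>\min(S_h,S_0).\tag{T$'$}$$
Define
$$m_\nu=\begin{cases}|c_\nu|+\sqrt{c_\nu^2-t_\nu^2},&|c_\nu|\ge t_\nu,\\ t_\nu,&|c_\nu|\le t_\nu,\end{cases}\qquad\quad \Lambda(E)=\frac{\max(t_\pi m_0,\ t_0m_\pi)}{t_h}.$$
The borderline set is
$$\mathcal X_R=\{E:\ R^{-1}\le t_0t_\pi/t_h\le R,\ \ |c_0|\le Rt_0,\ \ |c_\pi|\le Rt_\pi\}.$$
For small $\varepsilon$ it misses all non-resonant intervals, and every compact set on which $S_h\ne S_0+S_\pi$.

*Localization on a set* means that the spectral measure restricted to the set is pure point, with exponentially decaying eigenfunctions.

**Theorem 1.** Assume (T′) at $E_*$, and let $J$ be a sufficiently small compact interval around $E_*$. For every $\eta\in(0,1)$ there are $R$ and $\varepsilon_0>0$ such that the following holds for all $\varepsilon<\varepsilon_0$ with $\omega$ irrational. Put $\Sigma'=(\Sigma\cap J)\setminus\mathcal X_R$.

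(a) On $\Sigma'$ we have $\big|\frac{2\pi}{\varepsilon}\Theta-\log^+\Lambda\big|\le\eta$. On all of $\Sigma\cap J$ this difference is bounded independently of $\varepsilon$.

(b) On $\Sigma'\cap\{\Lambda\le1-\eta\}$ we have $\Theta=0$, and the spectrum is purely absolutely continuous for every $z$.

(c) On $\Sigma'\cap\{\Lambda\ge1+\eta\}$ we have $\Theta>0$. If $\beta(\omega)=0$, then for almost every $z$ there is localization on the part of this set where $|c_\nu|\ge(1+\eta)t_\nu$ for at least one $\nu$.

(d) Near each remaining point of $\Sigma'$ there is a real-analytic function $\Gamma(E)$ such that $\Theta=\frac\varepsilon{2\pi}\max(0,\Gamma)$ on $\Sigma$. Where $\Gamma<0$, the conclusion of (b) holds. Where $\Gamma>0$, there is localization for almost every $z$ if $\beta(\omega)=0$.

In the setting of [FK1] this gives the following statement, and its counterpart with $0$ and $\pi$ exchanged.

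**Corollary.** Assume (T) and fix $\eta\in(0,1)$. For all small $\varepsilon$ with $\omega$ irrational, and every non-resonant $\check I_\pi$:

1. $\Theta=\frac\varepsilon{2\pi}\log^+\lambda+o(\varepsilon)$, uniformly on $\Sigma\cap\check I_\pi$.
2. If $\lambda\le1-\eta$, the spectrum in $\check I_\pi$ is purely absolutely continuous for every $z$.
3. If $\lambda\ge1+\eta$, it is singular. If also $\beta(\omega)=0$, there is localization on $\check I_\pi$ for almost every $z$.
4. There is $\lambda_0(\eta)>0$, independent of $\varepsilon$, such that $\lambda\le\lambda_0$ implies $|\Sigma_{ac}\cap\check I_\pi|\ge(1-\eta)|\check I_\pi|$.

I do not determine the spectral type on $\mathcal X_R$ or at zeros of $\Gamma$. Localization is not claimed when $\beta(\omega)>0$, or when $|c_\nu|<(1+\eta)t_\nu$ for both $\nu$.

Section 3 computes the complexified Lyapunov exponent from the WKB asymptotics of [FK1]. The spectral conclusions then follow from two theorems that do not require $\varepsilon$ to be small. Their terms are defined in Section 2.

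**Theorem 2.** If $\beta(\omega)=0$, then for almost every $z$ there is localization on the set of energies with $\Theta>0$ and acceleration one.

**Theorem 3.** For every irrational $\omega$ and every $z$, the spectral measure restricted to the subcritical energies is absolutely continuous.

Theorem 2 is proved in Section 5 by counting the directions of eigenvalue crossings. No symmetry of $V$ is needed. Theorem 3 is proved in Sections 6 and 7, without using the almost reducibility theorem of [A3].

## 2. Standard tools

A translation turns $H_{z,\varepsilon}$ into
$$H_\theta=-d^2/dx^2+V(x)+\alpha\cos2\pi(\theta+\omega x),\qquad\theta=\omega z.$$
Let $A(\theta)=A(E,\theta)$ transport $\Psi=(\psi,\psi')^T$ from $x=0$ to $x=1$. It is entire in $(E,\theta)$. Put $A_n(\theta)=A(\theta+(n-1)\omega)\cdots A(\theta)$ and
$$L(E,y)=\lim_{n\to\infty}\frac1n\int_0^1\log\|A_n(x+iy)\|\,dx,\qquad \Theta(E)=L(E,0).$$
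An energy is *subcritical* if $L(E,y)=0$ for small $|y|$. We write $\|\cdot\|_y$ for the supremum over $|\operatorname{Im}\theta|\le y$, and $\mathsf R_t$ for the rotation by $2\pi t$. We use five known facts.

**(F1)** [A1] The function $L(E,\cdot)$ is even, convex and piecewise linear, with slopes in $2\pi\mathbb Z$. The *acceleration* is its right slope at $0$ divided by $2\pi$. If $L(E,y_0)>0$, the cocycle on $\operatorname{Im}\theta=y_0$ is uniformly hyperbolic exactly when $L(E,\cdot)$ is affine near $y_0$. Uniform hyperbolicity is an open condition. Under it, the invariant directions are holomorphic in $\theta$ and $L$ is real-analytic in $E$.

**(F2)** [Jo] We have $E\notin\Sigma$ exactly when the real cocycle is uniformly hyperbolic. Thus an energy in $\Sigma$ with acceleration zero is subcritical.

**(F3)** [AJS, F] The exponent $L$ is continuous in $E$, and $\sup_x\|A_n(x+iy)\|=e^{n(L(E,y)+o(1))}$ locally uniformly in $E$.

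**(F4)** [JM] The fibered rotation number $\rho$ and the integrated density of states $\mathcal N$ satisfy $2\rho\equiv\pm\mathcal N\pmod 1$. A continuous real projective conjugacy of degree $k$ changes $2\rho$, up to sign, by $k\omega$. A cocycle $\epsilon$-close to $\mathsf R_{\varphi(\theta)}$, with $\varphi$ periodic, has $\rho=\int\varphi+O(\epsilon)$.

**(F5)** [AFK, HY], in the form of [AYZ, Theorem 2.1]. There are constants $T,b>0$ with the following property, for every irrational frequency $\omega$. Suppose that a real-analytic $SL_2$ cocycle $B$ satisfies $\|2\rho-k\omega\|\ge\gamma(1+|k|)^{-2}$ for all $k$, and $\|B-\mathsf R_t\|_r<T(\gamma r)^b$. Then $Z(\theta+\omega)B(\theta)Z(\theta)^{-1}=\mathsf R_{\varphi(\theta)}$ for real-analytic periodic $Z,\varphi$ with $\|Z-1\|_0\le\|B-\mathsf R_t\|_r^{1/2}$.

**Lemma 1.** There are constants $b_1,C$ such that the following holds for small $r$. Let $I$ be a compact interval with $|I|\le1$. Let $B_t$, $t\in I$, be a $C^1$ family of real-analytic $SL_2$ cocycles over any irrational rotation, with
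$$\|B_t-\mathsf R_t\|_r+\|\partial_t(B_t-\mathsf R_t)\|_0\le r^{b_1}.$$
Then, outside a set of $t$ of measure at most $Cr$, all iterates of $B_t$ have norm at most $1+r$ on the real line.

*Proof.* Lift $\rho(t)$ continuously, so that $|\rho(t)-t|\le Cr^{b_1}$. Let $G$ be the set where the arithmetic condition of (F5) holds with $\gamma=r$. Then $|\rho(G)|\ge|I|-Cr$.

If $b_1$ is large, (F5) applies at each $t_0\in G$ and gives the bound on iterates. The same $Z$ conjugates $B_t$ to $\mathsf R_{\varphi+t-t_0}+O(r^{b_1/2}|t-t_0|)$. By (F4), $\rho$ is therefore $(1+r)$-Lipschitz on $G$. Hence $|G|\ge(|I|-Cr)/(1+r)$. ∎

Let $\varrho_\theta$ be the $2\times2$ Weyl–Titchmarsh measure of $H_\theta$ at $x=0$. Its trace $\mu_\theta$ is a maximal spectral measure. For bounded energies, the $L^2$ norm of a solution on a unit interval is comparable to $|\Psi|$ at any point of that interval.

## 3. Proof of Theorem 1

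### 3.1 The input from [FK1]

Write $g^*(\zeta)=\overline{g(\bar\zeta)}$. Fedotov and Klopp construct solutions $f,f^*$ of
$$-\psi''+(V(x)+\alpha\cos(\varepsilon x+\zeta))\psi=E\psi.$$
They are holomorphic in $\zeta$ in a fixed strip around $\mathbb R$, have constant nonzero Wronskian, and satisfy $f(x+1,\zeta)=f(x,\zeta+\varepsilon)$. With $z=\zeta/\varepsilon$,
$$\binom f{f^*}(x,\zeta+2\pi)=M(z)\binom f{f^*}(x,\zeta),\qquad M=T_\pi T_0,\qquad T_\nu=\begin{pmatrix}a_\nu&b_\nu\\b_\nu^*&a_\nu^*\end{pmatrix}.$$
The matrices $T_\nu$ are $1$-periodic in $z$. Their determinants $d_\nu$ are independent of $z$ and $\varepsilon$, and $d_0d_\pi=1$.

There are numbers $\bar Y_\nu>S_\nu/2\pi$, with $\bar Y_0\ge\operatorname{Im}\zeta_{2n-2}$ and $\bar Y_\pi\ge\operatorname{Im}\zeta_{2n+3}$, with the following property. Fix $Y_\nu\in(S_\nu/2\pi,\bar Y_\nu)$. Uniformly for $E$ near $E_*$ and $|\operatorname{Im}z|\le Y_\nu/\varepsilon$,
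$$a_\nu=a_{\nu,0}(1+o(1))+a_{\nu,1}e^{2\pi iz}(1+o(1)),\quad\text{and likewise for }b_\nu.\tag{3.1}$$
The Fourier coefficients here satisfy
$$\begin{gathered}|a_{\nu,0}|\asymp|b_{\nu,0}|\asymp t_h^{-1/2},\qquad |a_{0,0}a_{\pi,0}|=t_h^{-1}(1+o(1)),\\ |a_{\nu,1}/a_{\nu,0}|=t_\nu(1+o(1)),\qquad|b_{\nu,1}/b_{\nu,0}|\asymp t_\nu.\end{gathered}\tag{3.2}$$
With $\{\nu,\nu'\}=\{0,\pi\}$, the corrected phases are
$$\check\Phi_\nu=\tfrac\varepsilon2(\arg a_{\nu,0}+\arg b_{\nu,0}+\arg a_{\nu',0}-\arg b_{\nu',0}).\tag{3.3}$$

This is [FK1, Proposition 9.1 and Lemmas 9.2–9.3], with the coefficients evaluated in Sections 11–12 of that paper. It is summarized in its Theorem 5.1 and §5.3.1. Condition (T) enters the derivation only in §9.3, to choose $Y_0=Y_\pi>S_h/2\pi$.

We do not need that choice. By (T′) we can choose $Y_\nu$, and then $J$, so that $\epsilon_\nu:=e^{-2\pi Y_\nu/\varepsilon}$ satisfies
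$$\epsilon_\nu=o(t_\nu),\qquad\epsilon_\nu=o(t_h+t_{\nu'}).\tag{3.4}$$

Let $L_M(y)$ be the exponent of $M$ over $z\mapsto z+1/\omega$ on the line $\operatorname{Im}z=y$. The Wronski matrix $W(\zeta)$ of $f,f^*$ at $x=0$ satisfies
$$A(\zeta/2\pi)W(\zeta)=W(\zeta+\varepsilon),\qquad W(\zeta+2\pi)=W(\zeta)M(z)^T.$$
So $n$ steps of $A$ equal $n\omega+O(1)$ steps of $M$, up to transposition and factors bounded in $n$. Hence
$$L(E,\omega y)=\omega L_M(y).\tag{3.5}$$
In particular $L_M$ has the same slopes as $L(E,\cdot)$.

### 3.2 A normal form valid through the resonances

From now on, asymptotics are as $\varepsilon\to0$, uniformly for $E\in J$ and on each fixed strip in $z$.

Estimate the Fourier coefficients of $a_\nu/a_{\nu,0}$ on the two edges of the strip in (3.1). Those of index $k<0$ are $O(\epsilon_\nu^{|k|})$. Those of index $k\ge1$ are $O(t_\nu\epsilon_\nu^{k-1})$. The same holds for $b_\nu/b_{\nu,0}$. Thus, for a real $z_\nu$,
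$$a_\nu/a_{\nu,0}=1+t_\nu e^{2\pi i(z-z_\nu)}+o(t_\nu).$$

Let $g=\log(b_\nu/b_{\nu,0})-\log(a_\nu/a_{\nu,0})$. We claim that
$$g=O(\epsilon_\nu+t_ht_\nu).\tag{3.6}$$
Up to $O(\epsilon_\nu)$, each ratio is $1$ plus a small series of positive Fourier modes. So the modes of $g$ of index $\le0$ contribute $O(\epsilon_\nu)$. Also,
$$g+g^*=\log\Big(1-\frac{d_\nu}{a_\nu a_\nu^*}\Big)+\text{const}=\text{const}+O(t_ht_\nu).$$
This bounds the positive modes and proves (3.6).

Continue the moduli and arguments of $a_\nu,b_\nu$ analytically from the real axis. Let $\operatorname{Rot}(\phi)$ be the rotation by $\phi$. Conjugation by $\left(\begin{smallmatrix}1&1\\-i&i\end{smallmatrix}\right)$ turns $T_\nu$ into
$$\operatorname{Rot}\Big(\frac{\arg a_\nu+\arg b_\nu}2\Big)\,D_\nu\,\operatorname{Rot}\Big(\frac{\arg a_\nu-\arg b_\nu}2\Big),$$
where $D_\nu=\operatorname{diag}(s_\nu,d_\nu/s_\nu)$ and $s_\nu=|a_\nu|+|b_\nu|$. A periodic conjugacy moves the leftmost rotation in $T_\pi T_0$ to the right end, shifting its argument by $-1/\omega$. We may therefore take
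$$M=D_\pi\operatorname{Rot}(\phi_0)D_0\operatorname{Rot}(\phi_\pi).$$
By (3.2)–(3.4) and (3.6), with new real constants $z_\nu$,
$$\phi_\nu=\check\Phi_\nu/\varepsilon+t_\nu\sin2\pi(z-z_\nu)+o(t_\nu+t_h).\tag{3.7}$$
Moreover $s:=s_0s_\pi=4t_h^{-1}(1+o(1))$, and $\vartheta:=-d_\pi s_0/s_\pi$ satisfies $|\vartheta|\asymp1$. With $\mathsf C_\nu=\cos\phi_\nu$ and $\mathsf S_\nu=\sin\phi_\nu$,
$$M=\begin{pmatrix}s\mathsf C_0\mathsf C_\pi+\vartheta^{-1}\mathsf S_0\mathsf S_\pi&-s\mathsf C_0\mathsf S_\pi+\vartheta^{-1}\mathsf S_0\mathsf C_\pi\\-\vartheta\mathsf S_0\mathsf C_\pi+s^{-1}\mathsf C_0\mathsf S_\pi&\vartheta\mathsf S_0\mathsf S_\pi+s^{-1}\mathsf C_0\mathsf C_\pi\end{pmatrix}.$$

Put $F=s\mathsf C_0\mathsf C_\pi$ and $\Xi(y)=t_h^{-1}\|\mathsf C_0\|_y\|\mathsf C_\pi\|_y$. For fixed $y\ge0$ and small $\varepsilon$,
$$\|M_{11}-F\|_y+\|M_{22}\|_y\le C,\qquad\|M_{12}\|_y\|M_{21}\|_y\le C(1+\Xi(y)),$$
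with $C$ independent of $y$. A constant diagonal conjugation makes both off-diagonal entries $O(\sqrt{1+\Xi})$. Hence
$$L_M(y)\le\log(1+\Xi(y))+C.\tag{3.8}$$
Let $\Delta(y)=\sqrt{1+\Xi(y)}/\inf_x|F(x+iy)|$. If $\Delta(y)$ is small, the cone $|v_2|\le|v_1|$ is invariant, and each step multiplies $v_1$ by $F\cdot(1+O(\Delta))$. In that case
$$L_M(y)=\int_0^1\log|F(x+iy)|\,dx+O(\Delta(y)).\tag{3.9}$$

### 3.3 Classification of the spectral energies

Put $P=m_0m_\pi/t_h$ and $r_\nu=t_\nu/m_\nu\in(0,1]$. Then $\Lambda=P\max(r_0,r_\pi)$.

Take any sequence $\varepsilon\to0$ with energies $E\in\Sigma\cap J$. Pass to a subsequence on which $P\to\bar P\in[0,\infty]$ and $r_\nu\to\bar r_\nu$.

If $\bar P>0$, then $t_h=O(m_\nu)$, because $m_{\nu'}\le2$. By (3.7), along a further subsequence,
$$2\mathsf C_\nu/m_\nu\to u_\nu:=p_\nu+2\bar r_\nu\sin2\pi(z-\bar z_\nu),\qquad F/P\to u_0u_\pi,$$
with $p_\nu,\bar z_\nu$ real. Here $|p_\nu|=1+\bar r_\nu^2$ if $\bar r_\nu<1$, and $|p_\nu|\le2$ if $\bar r_\nu=1$. Jensen's formula gives
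$$\int_0^1\log|u_\nu(x+iy)|\,dx=\log^+(\bar r_\nu e^{2\pi|y|}).$$

*Case 1: $\bar P=0$, or $\bar P<\infty$ and $\bar r_0=\bar r_\pi=0$.* Then $\Lambda\to0$, and $\limsup\Xi(y)$ is bounded independently of $y$. By (3.8), eventually $L_M(y)<2\pi y$ for one large fixed $y$. So the acceleration is zero, and $E$ is subcritical by (F2).

*Case 2: $0<\bar P<\infty$ and exactly one $\bar r_\nu$ is positive.* For large fixed $y$, both $\Xi(y)$ and $|F(x+iy)|$ are comparable to $e^{2\pi y}$. By (3.9),
$$\limsup|L_M(y)-\log\Lambda-2\pi y|\le Ce^{-\pi y}.$$
By (F1) there is $y_1$ such that the slope is eventually exactly $2\pi$ on any fixed interval $[y_1,y_2]$. Put $\Gamma(E)=L_M(y_1+1)-2\pi(y_1+1)$. Since $y_2$ is arbitrary, $\Gamma-\log\Lambda\to0$. On $[0,y_1+1]$ the only possible slopes are $0$ and $2\pi$. With (F2), this gives
$$L_M(y)=\max(0,\Gamma+2\pi y),\qquad0\le y\le y_1+1.\tag{3.10}$$
Thus $E$ is subcritical if $\Gamma<0$. It has positive exponent and acceleration one if $\Gamma>0$.

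The cocycle is uniformly hyperbolic at height $y_1+1$. So, for fixed $\varepsilon$, the function $\Gamma$ is real-analytic near $E$ and the slope at that height persists. Formula (3.10) therefore holds at all nearby points of $\Sigma$.

*Case 3: $\bar P=\infty$.* On each line free of zeros of $u_0u_\pi$, (3.9) gives
$$L_M(y)-\log P\to\sum_\nu\log^+(\bar r_\nu e^{2\pi|y|}).$$
By convexity this convergence is locally uniform in $y\in\mathbb R$. If both $\bar r_\nu<1$, the acceleration is eventually zero and the exponent is positive, contradicting $E\in\Sigma$. Hence $\max\bar r_\nu=1$, $\Lambda\to\infty$, and $L_M(0)=\log\Lambda+o(1)$.

If $|c_\nu|\ge(1+\eta)t_\nu$ for some $\nu$, then $\bar r_\nu<1$. The limiting slope near $0$ is then $2\pi$. The acceleration is eventually at most one, and equals one by (F2).

*Case 4: $0<\bar P<\infty$ and both $\bar r_\nu>0$.* Since $t_0t_\pi/t_h=Pr_0r_\pi$ and $|c_\nu|\le m_\nu$, the sequence eventually lies in $\mathcal X_R$ for a fixed $R$. Here $\Lambda$ is bounded, and so is $L_M(0)$, by (3.8).

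By (3.5) and Theorems 2 and 3, Theorem 1 reduces to statements about $L_M$ at individual energies. If one of them failed on $\Sigma'$, there would be counterexamples with $\varepsilon\to0$, $R\to\infty$ and $E\notin\mathcal X_R$. Case 4 is impossible for such a sequence, and Cases 1–3 prove the statements along a subsequence. The bound on all of $\Sigma\cap J$ follows in the same way, using Case 4 as well. ∎

### 3.4 Proof of the Corollary

On $\check I_\pi$ we have $|c_0|\ge e^{-\delta_0/\varepsilon}\gg t_0$, and $c_0,t_\pi,t_h$ are constant up to factors $1+o(1)$ [FK1, Lemma 4.1, §4.2]. So $r_0\to0$ and $\lambda=Pr_\pi(1+o(1))$. On the spectrum, §3.3 shows that along subsequences either $Pr_0\to0$ or $r_\pi\to1$. Hence $\Lambda=\lambda(1+o(1))+o(1)$. Items 1–3 follow from Theorem 1 and the Ishii–Pastur theorem.

For item 4 we use [FK1, Corollary 4.1, §§4.2, 4.4.2]. There is an affine function $\xi$ of $E$ such that $\check I_\pi=\{|\xi|\le2+2\lambda+o(1)\}$, and $\Theta/\omega$ is the exponent of a real-analytic $SL_2$ cocycle
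$$\begin{pmatrix}\xi&-1\\1&0\end{pmatrix}+O(\lambda)+o(1).$$
This estimate holds for complex $|\xi|\le3$ and $|\operatorname{Im}z|\le1$.

Fix a small $r$ and write $\xi=2\cos2\pi t$ with $t\in[r,\frac12-r]$. Conjugate the constant matrix to $\mathsf R_t$. By Cauchy's estimate, Lemma 1 applies when $\lambda$ and $\varepsilon$ are small. So $\Theta=0$ outside a fraction $O(r)$ of $\check I_\pi$. These energies lie in $\Sigma$, and item 2 applies. ∎

## 4. Interpolation along orbits

In Sections 4–6 we assume $\beta(\omega)=0$. The use of Lagrange interpolation follows [Ji, AJ].

**Lemma 2.** Fix an integer $s\ge1$. Let $p$ be a polynomial of degree less than $s\ell$, and let $0<d\le1$. Suppose that $x_1,\dots,x_s$ satisfy $\|x_a-x_b+j\omega\|\ge d$ for $a\ne b$ and $|j|<\ell$. Then, uniformly as $\ell\to\infty$,
$$\max_{|w|=1}|p(w)|\le e^{o(\ell)}d^{1-s}\max_{a,\ 0\le j<\ell}\big|p(e^{2\pi i(x_a+j\omega)})\big|.$$

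*Proof.* Let $\Pi(x)$ be the product of the numbers $|2\sin\pi(x+j\omega)|$, $0\le j<\ell$, with the smallest one omitted. We claim that $\log\Pi=o(\ell)$ uniformly in $x$.

Since $\int_0^1\log|2\sin\pi x|\,dx=0$, unique ergodicity gives
$$\sum_{0\le j<\ell}\log\max(\eta,|2\sin\pi(x+j\omega)|)=O(\eta\ell)+o(\ell).$$
To remove the truncation, let $q\le\ell<q'$ be consecutive continued-fraction denominators of $\omega$. Split the indices into at most $2\ell/q$ blocks of length at most $q$. Within a block the points are $1/(2q)$-separated. So all points of the block except the one nearest $\mathbb Z$ contribute $O(\eta q)$ to the truncation error.

Every point except the omitted one is at distance at least $1/(4q')$ from $\mathbb Z$. The total error is therefore $O(\eta\ell+\ell q^{-1}\log q')+O_\eta(1)$. Since $\log q'=o(q)$, the claim follows.

In Lagrange's formula at the $s\ell$ nodes, each numerator is now at most $e^{o(\ell)}$. Each denominator is at least $d^{s-1}e^{-o(\ell)}$. ∎

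**Lemma 3.** Let $K$ be a compact interval on which $\Theta\ge L_0>0$, and let $0<\eta<L_0$. There are $C,c>0$ such that, for large $n$ and all $E\in K$, the set
$$\mathcal B=\{x\in\mathbb R/\mathbb Z:\|A_n(x)\|\le e^{n(\Theta-\eta)}\}$$
contains no $Cn$ consecutive points of an orbit, and $|\mathcal B|\le e^{-cn}$.

*Proof.* Since $\|A_n\|_1\le e^{O(n)}$, the matrix $A_n$ is within $1$, on the real line, of a trigonometric polynomial of degree $C_1n$. Also $\|A_n\|_0\ge e^{n\Theta}$. Lemma 2 with $s=1$, applied to each entry, gives the first assertion.

Take $\ell=\lceil c_1n\rceil$ with $c_1$ so small that $x\in\mathcal B$ implies $\|A_n(x+j\omega)\|\le e^{n(\Theta-\eta/2)}$ for $0\le j<\ell$. Fix $s>2C_1/c_1$ and put $d=e^{-\eta n/(4s)}$. If $|\mathcal B|>4s\ell d$, we can successively choose $x_1,\dots,x_s\in\mathcal B$ separated as in Lemma 2. That lemma then contradicts $\|A_n\|_0\ge e^{n\Theta}$. ∎

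## 5. Proof of Theorem 2

Let $E_0$ have positive exponent and acceleration one. It suffices to prove localization, for almost every $\theta$, on a small compact interval $K$ around $E_0$. We take $\Theta\ge L_0>0$ on $K$.

The link between acceleration and zeros in Step 1 is due to Han and Schlag [HS]. Semialgebraic descriptions of resonances go back to [BG].

**Step 1. For large $m$ and all $E\in K$, at most $3m$ phases $\theta\in\mathbb R/\mathbb Z$ make $E$ a Dirichlet eigenvalue on $[0,m]$.**

These phases are the real zeros of $\mathcal P_m=(A_m)_{12}$. Choose $y_2>0$ such that $L(E_0,\cdot)$ has slope $2\pi$ on $(0,y_2)$. The cocycle is uniformly hyperbolic at those heights.

Neither invariant direction is identically $\mathbb C(0,1)^T$. Otherwise $A_{12}\equiv0$, and $L(E_0,\cdot)$ would be the modulus of an affine function. Being even and positive at $0$, it would be constant.

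So at some height $y_1\in(0,y_2)$ both directions avoid that line. This persists for $E\in K$ if $K$ is small. At height $y_1$ we then have $|\mathcal P_m|\asymp\|A_m\|$ for large $m$. By Jensen's formula and (F3), the number $Z$ of real zeros satisfies
$$\pi Z\le m\,\frac{L(E,y_2)-L(E,y_1)+o(1)}{y_2-y_1}\le3\pi m,$$
provided $K$ is small enough.

**Step 2. Reduction to double resonances.**

For $X,Y\in SL_2(\mathbb R)$ and a unit vector $v$, the adjugate formula gives $\|XY^{-1}\|\le|Xv|\,\|Y\|+\|X\|\,|Yv|$. Apply this to the transfer matrices from $b$ to $b\pm k$, and use Lemma 3 and (F3). We obtain a constant $C_0$ such that, for large $k$, any $C_0k$ consecutive integers contain a point $b$ with
$$|\Psi(b)|\le e^{-L_0k/2}\max_\pm|\Psi(b\pm k)|\tag{5.1}$$
for every real solution.

Put $\gamma=L_0/(20C_0)$ and $\sigma=e^{-\gamma n}$. Call $(\theta,E)\in[0,1]\times K$ a *$\sigma$-resonance* at scale $n$ if there are integers
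$$-2n\le b_1<n_1<b_2<n_2<b_3\le2n$$
and real solutions $\Psi_1,\Psi_2$ with $|\Psi_i(n_i)|=1$ and $|\Psi_i(b_i)|,|\Psi_i(b_{i+1})|\le\sigma$.

Let $\Psi$ be a polynomially bounded real solution with $|\Psi(0)|=1$. Suppose $|\Psi(n)|\ge\sigma$ for a large $n$. Apply (5.1) with $k=\lfloor n/(4C_0)\rfloor$. It gives points to the left of $0$, between $0$ and $n$, and to the right of $n$, at which $|\Psi|\le\sigma^2$. So $(\theta,E)$ is a $\sigma$-resonance. The same applies to $-n$.

We will show that the phases having a resonance at scale $n$ form a set of measure at most $e^{-cn}$. By Borel–Cantelli, for almost every $\theta$ all polynomially bounded solutions with $E\in K$ then decay exponentially. Shnol's theorem gives localization.

**Step 3. Reduction to graphs.**

Fix one of the $O(n^5)$ choices of integers. The four transfer matrices involved are bounded by $e^{O(n)}$ on any fixed polydisc in $(\theta,E)$. Approximate them within $\sigma$ on $[0,1]\times K$ by real Taylor polynomials of degree $O(n)$.

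Impose the four inequalities on these polynomials, with bound $2\sigma$. This defines a semialgebraic set in the six variables $(\theta,E,\Psi_1(n_1),\Psi_2(n_2))$. It covers all $\sigma$-resonances with the chosen integers, and all its points give $3\sigma$-resonances.

By cylindrical algebraic decomposition [BPR, Chapters 5 and 11], its projection to the $\theta$-axis is a union of $n^{O(1)}$ points and intervals, with a continuous section over each. It therefore suffices to prove the following claim.

*If $e:I\to K$ is continuous and its graph consists of $3\sigma$-resonances, then $|I|\le e^{-cn}$.*

Cut off the two solutions near the points $b_i$. For each $\theta\in I$ this gives normalized functions $\phi_1,\phi_2$, with disjoint supports in $[-2n,2n]$, such that
$$\|(H_\theta-e(\theta))\phi_i\|\le C\sigma.\tag{5.2}$$

**Step 4. The case where $e$ oscillates by at most $\sigma^{1/2}$.**

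Fix a value $E$ of $e$. For $\theta\in I$, put $h=(H_\theta-E)\phi_1$, so that $\|h\|\le C\sigma^{1/2}$. Let $\psi_\pm$ be solutions with arbitrary unit Cauchy data at $\pm2n$, and let $W$ be their Wronskian. Green's formula reads
$$\pm W\phi_1(x)=\psi_+(x)\int_{-2n}^x\psi_-h+\psi_-(x)\int_x^{2n}\psi_+h.$$
By (F3), $|W|\le\sigma^{1/2}e^{4n(\Theta+o(1))}$. Maximizing over the Cauchy data gives
$$\|A_{4n}(E,\theta-2n\omega)\|\le e^{4n(\Theta-\gamma/10)}\qquad(\theta\in I).$$
Lemma 3 yields $|I|\le e^{-cn}$.

**Step 5. A larger oscillation is impossible.**

Put $m=20n$ and $d=\min_{0<j\le m}\|j\omega\|=e^{-o(n)}$. If $e$ oscillates by more than $\sigma^{1/2}$, some interval $I'=[\theta',\theta'']\subset I$ of length less than $d$ has $|e(\theta'')-e(\theta')|\ge\sigma^{2/3}$. Assume $e(\theta'')>e(\theta')$; the other case is symmetric.

Let $e_1(\theta)<e_2(\theta)<\cdots$ be the Dirichlet eigenvalues on $[0,m]$. They are continuous and $1$-periodic. Only $O(n)$ of them come within distance $1$ of $K$.

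Fix an integer $j\in[2n,18n]$. Translating (5.2) by $j$ shows that $I'$ is covered by the $O(n)$ closed sets
$$F_i=\{\theta\in I':\ |e_i(\theta-j\omega)-e(\theta)|\le C\sigma,\ \ |e_{i+1}(\theta-j\omega)-e(\theta)|\le C\sigma\}.$$
There is a chain $\theta'=x_0<\dots<x_l=\theta''$, with $l=O(n)$, in which consecutive points lie in a common $F_i$. Indeed, given $x_a<\theta''$, some $F_i$ contains a sequence decreasing to $x_a$. Put $x_{a+1}=\max F_i$. No index $i$ is used twice.

The chains for all $j$ have $O(n^2)$ points in total. Since $n^2\sigma\ll\sigma^{2/3}$, there is a level $E\in(e(\theta'),e(\theta''))$ farther than $C\sigma$ from all the values $e(x_a)$.

In each chain, some step has $e(x_a)<E<e(x_{a+1})$. So two eigenvalues pass from below $E$ to above $E$ on a subarc of $I'-j\omega$. These arcs are disjoint for different $j$. This gives at least $32n$ upward crossings, and periodicity forces as many downward crossings.

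The eigenvalues are simple, so $E$ is a Dirichlet eigenvalue for at least $64n>3m$ phases. This contradicts Step 1 and proves Theorem 2. ∎

## 6. Proof of Theorem 3 when $\beta(\omega)=0$

We follow the scheme of [AJ, A2]: construct approximate Bloch waves on the Fourier side, then cover the exceptional energies. Lemma 4 supplies the necessary estimate directly from subcriticality.

Fix a subcritical $E$, and $\delta>0$ such that $\|A_m\|_\delta=e^{o(m)}$. The operator $U\mapsto A(\cdot-\omega)U(\cdot-\omega)$ acts on Fourier coefficients by a matrix $\mathcal L$ with $2\times2$ blocks, and
$$(\mathcal L^m)_{jk}=e^{-2\pi ijm\omega}\widehat{A_m}(j-k).$$
Let $\Pi$ be the projection onto the indices $0\le j<N$, and put $\mathcal L_N=\Pi\mathcal L\Pi$.

**Lemma 4.** Uniformly for $|w|\le1$,
$$\|\operatorname{adj}(w-\mathcal L_N)_{jk}\|\le e^{o(N)-2\pi\delta|j-k|}.$$

*Proof.* Conjugation by $\operatorname{diag}(e^{\mp2\pi\delta j})$ replaces $A$ by $A(\cdot\pm i\delta)$. Call the resulting operator $\mathcal M$. It suffices to prove $\|\operatorname{adj}(w-\mathcal M_N)\|\le e^{o(N)}$.

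Fix $\eta>0$. By the maximum principle we may take $|w|=e^\eta$. Choose $m$ such that $2me^{-\eta m}\|A_m\|_\delta\le\eta$. Let $Y=(\mathcal M_N+K)/w$, where $K$ has rank at most one and norm at most one.

The trace norms of $\Pi\mathcal M(1-\Pi)$ and $(1-\Pi)\mathcal M\Pi$ are bounded in $N$. Therefore $Y^j-w^{-j}\Pi\mathcal M^j\Pi$ has bounded trace norm for $1\le j\le m$. Since $\omega$ is irrational, the geometric sum $\operatorname{tr}\Pi\mathcal M^j\Pi$ is also bounded. By Weyl's inequality, the eigenvalues $\lambda_a$ of $Y$ thus satisfy
$$\sum_a\lambda_a^j=O(1)\quad(1\le j<m),\qquad\sum_a|\lambda_a|^m\le\|Y^m\|_{\rm tr}\le\eta N/m+O(1).$$
For all complex $\lambda$,
$$\log|1-\lambda|\le-\operatorname{Re}\sum_{1\le j<m}\lambda^j/j+m|\lambda|^m.$$
For $|\lambda|\le1$ this is the standard bound on Weierstrass factors, and for $|\lambda|\ge1$ it is immediate. Summing over $a$ gives
$$|\det(w-\mathcal M_N-K)|\le C_\eta e^{3\eta N}.$$
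The identity $\det(X+uv^*)=\det X+v^*\operatorname{adj}(X)u$ finishes the proof. ∎

**Lemma 5.** There are $c>0$, $w=e^{2\pi i\xi}$ with $\xi$ real, and $u_0\in\mathbb C^2\setminus\{0\}$ with the following property. For all large $N$ there is a $\mathbb C^2$-valued trigonometric polynomial $U_N$, of degree at most $3N$ and mean $u_0$, such that uniformly for real $\theta$,
$$|A(\theta)U_N(\theta)-wU_N(\theta+\omega)|\le e^{-cN},\qquad|U_N(\theta)|=e^{o(N)}.$$

*Proof.* On $\ell^\infty$ we have $\|\mathcal L^{\pm m}\|\le C\|A_m\|_\delta=e^{o(m)}$. So the spectrum of $\mathcal L$ lies on the unit circle and consists of approximate eigenvalues. Translating a sequence multiplies its approximate eigenvalue by a unimodular factor. Translate approximate eigenvectors and take a pointwise limit. This gives $\mathcal Lu=wu$ with $|w|=1$, $|u_j|\le1$ and $|u_0|\ge\frac12$.

Up to a unimodular factor, the restriction of $w-\mathcal L$ to the box $[k,k+N)$ is $we^{2\pi ik\omega}-\mathcal L_N$. The characteristic polynomial of $\mathcal L_N$ is monic of degree $2N$. By Lemma 2, any $2N+1$ consecutive values of $k$ include one for which the determinant has modulus at least $e^{-o(N)}$. On such a box, Cramer's rule and Lemma 4 give
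$$|u_j|\le\exp\big(o(N)-2\pi\delta\operatorname{dist}(j,\mathbb Z\setminus\text{box})\big).$$

Choose such boxes in $[1,3N]$ and in $[-3N,-1]$. Let $U_N=\sum u_je^{2\pi ij\theta}$, summed between their midpoints. The coefficients $u_j$ are exponentially small within $N/4$ of both cuts, and $\mathcal L$ decays exponentially off the diagonal. This proves the first estimate.

Clearly $\|U_N\|_0\le7N$. For $0\le j\le6N$, the first estimate gives
$$|U_N(\theta+j\omega)|\le e^{o(N)}(|U_N(\theta)|+e^{-cN}).$$
Since $\|U_N\|_0\ge\frac12$, Lemma 2 yields $|U_N(\theta)|\ge e^{-o(N)}$. ∎

Complete the column $U_N$ by an orthogonal column to a matrix $B_N$ of determinant one. Then $\|B_N\|_0=e^{o(N)}$ and
$$B_N(\theta+\omega)^{-1}A(\theta)B_N(\theta)=\begin{pmatrix}w&O(e^{o(N)})\\0&\bar w\end{pmatrix}+O(e^{-cN+o(N)}).\tag{6.1}$$

**Lemma 6.** For all sufficiently small $r$, depending on $E$, and all $\theta$,
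$$\mathcal N(E+r)-\mathcal N(E-r)\ge r^2,\qquad\mu_\theta([E-r,E+r])\le r^{1/40}.\tag{6.2}$$
If $\sup_s\|A_s\|_0<\infty$, then $\mu_\theta([E-r,E+r])=O(r)$.

*Proof.* For a large integer $\ell$, take $N=\lceil10c^{-1}\log\ell\rceil$. Products of $s\le\ell$ of the matrices (6.1) equal
$$\begin{pmatrix}w^s&O(s\ell^{o(1)})\\0&\bar w^s\end{pmatrix}+O(\ell^{-6}).$$
In particular $\|A_s\|_0\le\ell^2$.

On each integer interval of length $\ell$, the first column gives a solution with $|\Psi|=\ell^{o(1)}$. A slowly varying cutoff produces a normalized $\phi$, supported in that interval, with $\|(H_\theta-E)\phi\|\le\ell^{-1+o(1)}$. Counting such functions on disjoint intervals gives the first inequality in (6.2).

Now take any unit initial vector, with coordinates $(x,y)$ in the frame $B_N$. If $|y|\ge\ell^{-1/3}$, the second coordinate stays above $|y|/2$ in modulus for $\ell$ steps. Otherwise the first coordinate stays of size $\ell^{o(1)}$ for $\ell^{1/4}$ steps. So the Gram matrix $\mathcal G$ of the fundamental solutions $\psi_1,\psi_2$ in $L^2[0,\ell]$ satisfies $\mathcal G\ge\ell^{1/5}$.

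Let $\phi_1,\phi_2$ be the dual basis in their span, extended by zero. Then $\|\phi_j\|^2\le\|\mathcal G^{-1}\|$. Their spectral transforms $\hat\phi_j(E')=(\int\phi_j\psi_k(\cdot,E'))_{k=1,2}$ are the standard basis vectors at $E'=E$. By variation of constants they stay within $\frac14$ of those vectors for $|E'-E|\le r:=\ell^{-6}$. Parseval's identity $\|\phi\|^2=\int\hat\phi^*\,d\varrho_\theta\,\hat\phi$ gives
$$\mu_\theta([E-r,E+r])\le C\|\mathcal G^{-1}\|\le C\ell^{-1/5}.$$
This proves (6.2). If the cocycle is bounded, the same argument applies with $\mathcal G\ge c'\ell$ and $r=c''/\ell$. ∎

**Lemma 7.** Suppose that, for some $\gamma>0$,
$$\|\mathcal N(E)-k\omega\|\ge\gamma(1+|k|)^{-160}\qquad\text{for all }k\in\mathbb Z.\tag{6.3}$$
Then $\sup_s\|A_s\|_0<\infty$.

*Proof.* The real matrix $X_N=(\operatorname{Re}U_N,\operatorname{Im}U_N)$ satisfies
$$AX_N=X_N(\cdot+\omega)\mathsf R_{-\xi}+O(e^{-cN}).$$
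Its determinant has degree at most $6N$ and is invariant under the rotation up to $e^{-cN+o(N)}$. Since $\beta(\omega)=0$, it equals a constant $d_N$ up to $e^{-cN+o(N)}$.

Suppose $|d_N|\le e^{-cN/10}$. The matrix $Q=X_NX_N^T$ has trace $e^{o(N)}$. So $Q=vv^T+O(e^{-cN/5+o(N)})$, where $v$ is a top eigenvector, defined up to sign. It follows that
$$Av=\pm v(\cdot+\omega)+O(e^{-cN/5+o(N)}).$$
The projective degree $k$ of $v$ is the winding number of the trigonometric polynomial $Q_{11}-Q_{22}+2iQ_{12}$. Hence $|k|\le6N$.

Triangularize as in (6.1) using $v$, and balance the off-diagonal entries by a constant diagonal conjugation. The result is $\pm1+O(e^{-cN/10+o(N)})$. By (F4), $\|\mathcal N(E)\pm k\omega\|\le e^{-cN/11}$, which contradicts (6.3) for large $N$.

Thus $|d_N|>e^{-cN/10}$ for all large $N$, and $X_N$ conjugates $A$ to $\mathsf R_{-\xi}+O(e^{-cN/2})$. Its projective degree is at most $6N$ in modulus. By (F4) and (6.3),
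$$\|2\xi-k\omega\|\ge c'N^{-160}\qquad(|k|\le7N).$$
The polynomial $g=\det(U_N,U_{N+1})$ satisfies $g=w^2g(\cdot+\omega)+O(e^{-cN+o(N)})$. Hence $g=O(e^{-cN+o(N)})$. Like $\det X_N$, the determinant $\det(U_{N+1},\bar U_N)$ is constant up to the same error.

Cramer's rule in the basis $U_N,\bar U_N$ gives $U_{N+1}=a_NU_N+O(e^{-cN/2})$ with $a_N$ constant. Taking means shows $a_N=1+O(e^{-cN/2})$. So $X_N$ converges uniformly to some $X$, and $|\det X-d_N|\le e^{-cN/3}<|d_N|$. The matrix $X$ is invertible and conjugates $A$ to $\mathsf R_{-\xi}$. ∎

*End of the proof.* By Lemmas 6 and 7, $\mu_\theta$ has finite upper derivative at every subcritical energy satisfying (6.3). These energies carry no singular measure.

Let $\mathcal Z_m$ consist of the other subcritical energies in $[-m,m]$ for which (6.2) holds whenever $r\le1/m$. Let $Y$ be a short interval and put $r=2|Y|^{1/2}$. By the first inequality in (6.2), every point of $\mathcal Z_m\cap\mathcal N^{-1}(Y)$ is within $r$ of an endpoint of the interval $\mathcal N^{-1}(Y)$. By the second, this set has outer $\mu_\theta$-measure at most $C|Y|^{1/80}$.

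For every $\gamma>0$, the set $\mathcal N(\mathcal Z_m)$ is covered by intervals of length $2\gamma(1+|k|)^{-160}$, boundedly many for each $k\in\mathbb Z$. So $\mathcal Z_m$ has outer measure at most $C_m\gamma^{1/80}$. Let $\gamma\to0$ and take the union over $m$. ∎

## 7. Proof of Theorem 3 when $\beta(\omega)>0$

We compare with periodic operators, as in [AD, A2, A3], and use a limiting argument in the style of Carmona [C].

Fix a phase $\theta_0$ and a subcritical energy $E_0$, with $L(E_0,2\delta)=0$. On a compact interval $K$ around $E_0$ we have $L(E,2\delta)<2\pi\delta$. By (F1) and (F2), $L(E,\delta)=0$ on $\Sigma\cap K$. Fix a compact interval $K'$ in the interior of $K$.

Take reduced fractions $p/q$ with $q\to\infty$ and $|\omega-p/q|\le e^{-bq}$, where $b>0$. Let $H^q_\theta$, $A^q$ and $\mu^q_\theta$ be the operator, cocycle and measure with $\omega$ replaced by $p/q$.

Since uniform hyperbolicity is open, $\sigma(H^q_{\theta_0})\cap K$ lies within $o(1)$ of $\Sigma\cap K$. For each $\eta>0$, (F3) gives $m$ with $\|A_m\|_\delta<e^{\eta m}$ on $\Sigma\cap K$. This inequality survives small perturbations. Hence
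$$\|A^q_q\|_\delta\le e^{o(q)}\tag{7.1}$$
for complex $E$ within $1/q$ of $\sigma(H^q_{\theta_0})\cap K$. The discriminant $\mathcal D(E,\theta)=\operatorname{tr}A^q_q$ is $1/q$-periodic in $\theta$. For those $E$, therefore,
$$\|\partial_\theta\mathcal D\|_{\delta/2}\le e^{-cq}.\tag{7.2}$$

**Step 1. Bands.** At most $Cq$ bands of $H^q_{\theta_0}$ meet $K'$. Parametrize each by $t$, equal to half the periodic integrated density of states. Then $t$ runs over an interval of length $1/(2q)$, and $\mathcal D(E,\theta_0)=2\cos2\pi qt$.

The group velocity is bounded by $2\|\psi'\|/\|\psi\|\le C$ for the Bloch wave $\psi$. So $|dE/dt|\le C$, and these bands lie in $K$ for large $q$.

The trace of a spectral projection over $[0,1]$ is at most its trace over $[0,q]$. Hence
$$d\mu^q_{\theta_0}\le Cq\,dt.\tag{7.3}$$
Remove a $t$-interval of length $q^{-3}$ from both ends of each band. On each trimmed band, (7.2) gives $|\mathcal D(E,\theta)|\le2-q^{-4}$ for all real $\theta$.

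**Step 2. Conjugation.** Fix a trimmed band $I$. Call a function of $(E,\theta)$ *tame* if it is holomorphic and bounded by $e^{o(q)}$ in an $e^{-o(q)}$-neighbourhood of $I\times\mathbb R$, uniformly over the bands. By Cauchy's estimates, derivatives of tame functions are tame. So are reciprocals and square roots of tame functions that are at least $e^{-o(q)}$ on $I\times\mathbb R$. So is $\mathsf R_\chi$ for a tame $\chi$ that is real on $I\times\mathbb R$.

Put
$$Q=\pm\frac{(A^q_q-\mathcal D/2)\,\mathsf R_{1/4}}{\sqrt{1-\mathcal D^2/4}},\qquad B_0=Q^{1/2}=\frac{Q+1}{\sqrt{\operatorname{tr}Q+2}}.$$
The matrix $Q$ is symmetric with determinant one, and we choose the sign that makes it positive. Both matrices are tame by (7.1).

Since $Q(\theta+p/q)=A^q(\theta)Q(\theta)A^q(\theta)^T$, we have $B_0(\theta+p/q)^{-1}A^qB_0=\mathsf R_\varphi$. The angle $\varphi$ is periodic, because $A^q$ and $B_0$ are homotopic to constants. It can be chosen tame, because its derivatives are tame. Define
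$$\bar\varphi=\frac1q\sum_{j=0}^{q-1}\varphi(\cdot+jp/q),\qquad\chi=\frac1q\sum_{j=0}^{q-1}j\,\varphi(\cdot+jp/q),\qquad B=B_0\mathsf R_\chi.$$
Then $\chi(\cdot+p/q)-\chi=\varphi-\bar\varphi$. So $B$ is tame and conjugates $A^q$ to $\mathsf R_{\bar\varphi}$.

It follows that $2\cos2\pi q\bar\varphi=\mathcal D$. Thus $\bar\varphi(E,\theta_0)=\pm t+\text{const}$, and we rename this parameter $t$. By (7.2), $\partial_\theta\bar\varphi$ is exponentially small. Replacing $p/q$ by $\omega$, we get
$$\tilde A(\theta):=B(\theta+\omega)^{-1}A(\theta)B(\theta)=\mathsf R_t+O(e^{-c'q})$$
in an $e^{-o(q)}$-neighbourhood of $I\times\mathbb R$.

By Cauchy's estimate and $|dE/dt|\le C$, Lemma 1 applies with $r=e^{-c'q/(2b_1)}$. Let $G$ be the set of energies in the trimmed bands at which all iterates of $\tilde A$ have norm at most $1+r$. By (7.3),
$$\mu^q_{\theta_0}(K'\setminus G)\le Cq^2(q^{-3}+r)\to0.\tag{7.4}$$

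**Step 3. Comparison of measures.** Let $H^{(n)}$ have the potential of $H_{\theta_0}$ on $[-n,n]$. On $\pm x>n$, give it the potential of $H^q_{\theta_0\pm n\omega}$, translated by $\pm n$.

For $E\in G$, its Weyl solutions at $E+i0$ are Bloch solutions on these half-lines. Their Cauchy data at $\pm n$ are $B(\theta_0\pm n\omega)(1,\pm i)^T$. Up to scalars, their data at $0$ are therefore
$$\Psi_\pm=B(\theta_0)\big[(1,\pm i)^T+O(r)\big],$$
uniformly in $n$. The Weyl matrix of $H^{(n)}$ is
$$\frac{\Psi_+\Psi_-^T+\Psi_-\Psi_+^T}{2\det(\Psi_+,\Psi_-)}=B(\theta_0)\Big[\frac i2+O(r)\Big]B(\theta_0)^T.$$
The same formula without the error term gives the Weyl matrix of $H^q_{\theta_0}$. Taking imaginary parts, the spectral measure of $H^{(n)}$ satisfies
$$\mu^{(n)}\ge(1-Cr)\,1_G\,\mu^q_{\theta_0}.$$

These operators are in the limit-point case, so local $L^1$ convergence of the potentials implies vague convergence of the measures. Letting $n\to\infty$ gives the same lower bound for $\mu_{\theta_0}$. The right side is absolutely continuous, so it is also a lower bound for $\mu^{ac}_{\theta_0}$.

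Finally let $q\to\infty$ and use (7.4). For every continuous $g\ge0$ supported in $K'$,
$$\int g\,d\mu^{ac}_{\theta_0}\ge\lim_q\int g\,d\mu^q_{\theta_0}=\int g\,d\mu_{\theta_0}.$$
So $\mu_{\theta_0}$ is absolutely continuous near $E_0$. This completes the proof of Theorem 3. ∎
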